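\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mloc}{M_{\mathrm{loc}}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\lb}{\ell_{\mathrm{BPHZ}}}

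\title{Flow renormalisation of singular SPDEs via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bruned and Minguella that Duch's flow
approach to singular SPDEs produces the BPHZ renormalisation of regularity
structures. We attach to each tree an explicit multilinear operator, which takes
one arbitrary function per node. The coefficients of the flow are its values on
derivatives of the non-linearities, and the renormalised trees of regularity
structures are its values on monomials. The flow equation, the renormalised
equation, the localisation formula and the identification of the character then
follow from the Leibniz rule, Taylor's formula and a count of labelled trees.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Singular stochastic partial differential equations (SPDEs) contain products of
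distributions which acquire a meaning only after diverging counterterms have been
subtracted. Regularity structures \cite{Hai14} and paracontrolled calculus
\cite{GIP15} provide solution theories for them. In the first of these, the
counterterms are known for general subcritical equations. The constants are
given by the BPHZ character of \cite{BHZ}, the associated models converge by
\cite{CH16}, and the renormalised equation is computed in \cite{BCCH}, and again
in \cite{BB21} with the recursive formulae of \cite{Bru18}.

Another route goes through the renormalisation group. Following the discrete
scheme of Kupiainen \cite{Kup16}, Duch \cite{Duc21,Duc22} treated the whole
subcritical regime by a continuous flow of scales modelled on that of Polchinski
\cite{Pol84}. Chandra and Ferdinand \cite{CF24a,CF24b} extended the method to
non-polynomial equations. Here the counterterms are initial data for the flow,
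and are fixed implicitly by a condition at scale one. Bruned and Minguella
\cite{BM25} made them explicit. They wrote down an ansatz indexed by decorated
trees, showed that it solves the flow equation, computed the renormalised
equation, and proved that the character selected by the flow is the BPHZ
character.

The aim of this work is a simpler proof of these results. The proof in
\cite{BM25} gives each analytic operation a counterpart on trees. It uses marked
nodes, an auxiliary field, three grafting operations, an abstract derivative and
two cutting coproducts, and it establishes by separate inductions how these
interact with root extraction, localisation and elementary differentials. We need
none of these objects or identities. We take only definitions from \cite{BM25}
and \cite{BHZ}.

Among later works, Bruned, Laubie and Minguella \cite{BLM26} carry the strategy
of \cite{BM25} over to Feynman diagrams, by means of morphism properties and a
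duality formula, while \cite{FMM26} uses the flow to construct Anderson
operators. We know of no other proof of the results of \cite{BM25}.

We now describe the argument. Consider on $\R_+\times\T^d$ the subcritical
equation
\begin{equation}\label{eq:spde}
(\partial_t-\Delta)\phi=g(\phi,\nabla\phi)+f(\phi,\nabla\phi)\,\xi .
\end{equation}
We forget $f$ and $g$, and place an arbitrary smooth function $h_v$ at each node
$v$ of a tree $\tau$. The renormalisation constants $\ell(\tau^n)$ of all the
polynomial decorations $n$ of $\tau$ are collected in one differential operator,
\[
L_\tau h=\one_{\tau=\Xi}\,\xi h_\rho
+\sum_n\frac{\ell(\tau^n)}{n!}\prod_v\partial^{n_v}h_v ,
\]
where $\rho$ is the root and $\Xi$ is the tree made of one noise. Now choose a
set of edges of $\tau$. Put the heat kernel, cut off at scale $\mu$, on these
edges, and put $L_\sigma$ on each connected component $\sigma$ of what remains.
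Summing over all choices gives a multilinear operator $W_{\mu,\tau}$. Polynomial
decorations no longer have to be moved around the tree, because the Taylor terms
in the coproducts of \cite{BHZ,BM25} are exactly what the Leibniz rule produces
when $L_\sigma$ acts on products. Moreover, differentiating in $\mu$ singles out
one edge, and the sum factorises over the two sides of this edge. This is the
flow equation.

The ingredients have precedents. Force coefficients acting on non-local
elementary differentials were introduced in \cite{CF24a}, and indexed by trees in
\cite{CF24b}; they are defined there through the flow. Viewing counterterms as
differential operators on test functions is classical in BPHZ theory, see
\cite{Hai18}. A Leibniz-type rule is used to separate decorations from shapes in
\cite[Appendix C]{BH26}, and the passage from root extraction to extraction of
forests goes back to \cite{Bru18}. Labelling nodes to remove symmetry factors is
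standard \cite{Joy81}. What we add is the closed formula for $W_{\mu,\tau}$ and
the observation that both renormalisation schemes are specialisations of it.

Three points in the statements of \cite{BM25} need care. The ansatz must include
trees with noiseless leaves (Remark~\ref{rem:leaves}). When planted trees can
have negative degree, the quadratic term of the truncated flow equation must be
computed from a slightly longer ansatz; the equation is otherwise false
(Remark~\ref{rem:shift}). Finally, the localisation formula is a Taylor series,
which for smooth fields is only asymptotic, so we prove it with a remainder. None
of this affects the renormalised equation or the identification of the character.

The paper is organised around the following statements.
\begin{itemize}
\item Definition~\ref{def:W}: the operator $W_{\mu,\tau}$.
\item Propositions~\ref{prop:special} and \ref{prop:forest}: it specialises to
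the maps of \cite{BM25} and of \cite{BHZ}.
\item Theorem~\ref{thm:coherence}: the ansatz solves the flow equation.
\item Theorem~\ref{thm:equation}: the renormalised equation.
\item Theorems~\ref{thm:loc} and \ref{thm:bphz}: localisation, and the flow
selects the BPHZ character.
\end{itemize}

\section{The flow approach in brief}

We regard functions on $\R\times\T^d$ as periodic functions on $\R^{d+1}$. For
$a\in\N^{d+1}$ we set $|a|_\s=2a_0+a_1+\dots+a_d$, and $\|\cdot\|_\s$ is the
parabolic norm on $\R^{d+1}$. The non-linearities are smooth functions of
$(\partial^a\phi)_{|a|_\s\le q}$, with $q\in\{0,1\}$. They may also depend
smoothly on the point of $\T^d$. Fields $\phi$ are smooth and bounded with
bounded derivatives. We write $\cE$ for the algebra of smooth functions on
$\R^{d+1}$ each of whose derivatives grows at most exponentially.

As in \cite{BM25}, the noise is mollified at a fixed scale $\varepsilon>0$, which
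we omit from the notation. We only use that $\xi$ is stationary, that it takes
values in $\cE$, and that its derivatives at a point have moments of all orders.

Let $G$ be the heat kernel, and let $\chi$ be smooth and non-decreasing, equal to
$0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\mu\in(0,1]$ we set
\[
G_\mu=\chi(t/\mu^2)\,G,\qquad \dot G_\mu=\partial_\mu G_\mu,\qquad
K_\mu=G-G_\mu ,
\]
and $K_0=\dot G_0=0$. For every $c$, the map $\mu\mapsto K_\mu$ is $C^1$ from
$[0,1]$ to $L^1(e^{c|z|}dz)$. Hence convolution with $K_\mu$ preserves $\cE$,
commutes with derivatives, and can be differentiated in $\mu$.

The flow approach looks for functionals $F_\mu$ which solve, up to a truncation,
the Polchinski equation
\begin{equation}\label{eq:pol}
\partial_\mu F_\mu[\phi]+DF_\mu[\phi]\cdot\dot G_\mu*F_\mu[\phi]=0 .
\end{equation}
The initial value $F_0$ is the right-hand side of the SPDE that is being solved,
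counterterms included. The counterterms are chosen so that the local coefficients
of negative degree in $F_1$ have mean zero. We write this condition out in
\eqref{eq:condition}.

\section{Decorated trees and coproducts}

\subsection{Decorated trees}

A \emph{tree} $\tau$ is a finite rooted tree with node set $N_\tau$, edge set
$E_\tau$ and root $\rho$. Each edge $e$ goes from a parent $e_-$ to a child
$e_+$ and carries an index $a_e\in\N^{d+1}$. Each node $v$ carries a label
$l_v\in\{0,1\}$, where $l_v=1$ indicates a noise. Given
$n\colon N_\tau\to\N^{d+1}$, we write $\tau^n$ for the \emph{decorated tree} with
the monomial $X^{n_v}$ at $v$. Factorials and binomial coefficients of
decorations are products over nodes or edges. The degree is
\[
\deg\tau^n=\sum_{v\in N_\tau}\big(l_v\deg\Xi+|n_v|_\s\big)
+\sum_{e\in E_\tau}\big(2-|a_e|_\s\big),
\]
where $\deg\Xi<0$ is the regularity of the noise. As usual, $\one$ and $\Xi$ are
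the two trees with one node, $\cI_a$ adds an edge of index $a$ below the root,
and the product of trees merges their roots.

A \emph{subtree} $\sigma$ of $\tau$ is a connected set of nodes, with their labels
and the edges between them. We write $\partial\sigma$ for the set of edges with
$e_-\in\sigma$ and $e_+\notin\sigma$. A map $k\colon\partial\sigma\to\N^{d+1}$
induces the node decoration $(\pi k)_v=\sum_{e_-=v}k_e$. Removing an edge $e$
splits $\tau$ into a subtree $\tau_e$ rooted at $e_+$ and a subtree
$\tau\setminus\tau_e$ rooted at $\rho$. Families indexed by nodes or edges are
restricted to subtrees without mention.

\medskip\noindent\emph{Symmetry factors.}
The usual symmetry factor is $S(\tau^n)=n!\,|\Aut\tau^n|$. A tree with $j$ nodes
has $j!/|\Aut\tau|$ distinct labellings by $[j]=\{1,\dots,j\}$. Thus, for a
finitely supported function $\Phi$ of isomorphism classes,
\begin{equation}\label{eq:label}
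\sum_\tau\frac{\Phi(\tau)}{|\Aut\tau|}
=\sum_{j\ge1}\frac1{j!}\sum_{\tau:\,N_\tau=[j]}\Phi(\tau).
\end{equation}
The same holds for decorated trees.

\subsection{Elementary differentials}

Let $\Upsilon^0=g$ and $\Upsilon^1=f$, and let $D_a$ be the partial derivative in
the argument $\partial^a\phi$. The \emph{node functions} of $\tau$ and the
elementary differential of $\tau^n$ are
\begin{equation}\label{eq:upsilon}
\Upsilon^\tau_v[\phi]=\Big(\prod_{e:\,e_-=v}D_{a_e}\Upsilon^{l_v}\Big)
(\phi,\nabla\phi),\qquad
\Upsilon[\tau^n][\phi]=\prod_{v\in N_\tau}\partial^{n_v}\Upsilon^\tau_v[\phi].
\end{equation}
We write $\Upsilon^\tau\in\cE^{N_\tau}$ for the family of node functions.

The \emph{type} of a node $v$ consists of $l_v$ and the multiset
$\{a_e:e_-=v\}$. We fix a set of allowed types, that is, a rule, in which all
indices satisfy $|a|_\s\le q$. It contains the types of $\one$ and $\Xi$ and every
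type whose node function is not identically zero, and it is stable under deleting
edges. Let $T_0$ be the set of trees all of whose nodes have an allowed type. It is
stable under taking subtrees, and any other tree has a vanishing node function.
Let $T^-$ be the set of $\tau^n$ of negative degree with $\tau\in T_0$.

Subcriticality, as in \cite[Section 5]{BHZ}, provides $\beta\in\R$ such that
\[
w_\beta(v)=2-\beta+l_v\deg\Xi+\sum_{e:\,e_-=v}\big(\beta-|a_e|_\s\big)
\]
is bounded below by a positive constant over allowed types. We use it only through
the following fact.

\begin{lemma}\label{lem:sub}
Only finitely many trees of $T_0$ have degree below a given bound. Moreover,
$\deg\tau>\deg\Xi$ for every $\tau\in T_0\setminus\{\Xi\}$.
\end{lemma}

\begin{proof}
We have $\sum_vw_\beta(v)=\deg\tau+2-\beta$, which gives the first claim. The type
of $\Xi$ shows that $\beta<\beta_0:=2+\deg\Xi$. Hence
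$w_{\beta_0}(v)\ge w_\beta(v)>0$ if $v$ has a child. Otherwise $w_{\beta_0}(v)$
equals $-\deg\Xi>0$ if $l_v=0$, and $0$ if $l_v=1$. The sum of these numbers is
$\deg\tau-\deg\Xi$.
\end{proof}

A \emph{character} is a function $\ell$ on decorated trees, with $\ell(\one)=1$,
which vanishes on all other trees outside $T^-$. It is extended multiplicatively
to forests.

\subsection{Extraction coproducts}

We recall the two coproducts that we have to compare. The root extraction
$\Delta_r$ of \cite{BM25} is multiplicative for the tree product and satisfies
\begin{equation}\label{eq:deltar}
\begin{gathered}
\Delta_rX_i=X_i\otimes\one+\one\otimes X_i,\qquad
\Delta_r\Xi=\Xi\otimes\one+\bar\Xi\otimes\Xi,\\
\Delta_r\cI_a(\tau)=(\cI_a\otimes\id)\Delta_r\tau
+\sum_{k\in\N^{d+1}}\frac1{k!}\,\bar\cI_a(X^k)\otimes\cI_{a+k}(\tau),
\end{gathered}
\end{equation}
where $\cI_a$ vanishes on trees containing $\bar\Xi$. The barred symbols, drawn in
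grey in \cite{BM25}, record what was sent to the right. A character reads
$\bar\Xi$ as $\one$ and $\bar\cI_a(X^k)$ as $X^k$. The map $\Upsilon$ reads
$\bar\Xi$ as $\Xi$, and $\bar\cI_a(X^k)$ as one more derivative $D_a$ in the
function of the node to which it is attached.

The extraction-contraction coproduct of \cite{BHZ} is
\begin{equation}\label{eq:deltaminus}
\Delta^-\tau^m=\sum_{\cF}\sum_{n,k}\binom mn\frac1{k!}\,
\prod_{\sigma\in\cF}\sigma^{n+\pi k}\otimes(\tau/\cF)^{m-n}_{a+k}.
\end{equation}
Here $\cF$ runs over the families of disjoint subtrees of $\tau$, the decoration
$n$ lives on their nodes, and $k$ lives on $\bigcup_{\sigma\in\cF}\partial\sigma$.
The left factor is a forest, and a term is kept only if all its trees have negative
degree. On the right, each $\sigma\in\cF$ is contracted to a noiseless node with
decoration $\sum_{v\in\sigma}(m_v-n_v)$, and $a_e$ is replaced by $a_e+k_e$. In
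\cite{BHZ} a subtree may also be extracted without some of its noises. For
$\tau\in T_0$ it then has non-negative degree by Lemma~\ref{lem:sub}, so these terms
do not occur. We omit extended decorations, which the maps below do not see.

Let $\bPi_\mu$ be the multiplicative map given by $(\bPi_\mu X^k)(z)=z^k$,
$\bPi_\mu\Xi=\xi$ and $\bPi_\mu\cI_a(\tau)=\partial^aK_\mu*\bPi_\mu\tau$, and let
$\omega(\tau^m)=\E(\bPi_1\tau^m)(0)$. The BPHZ character of \cite[Section 6]{BHZ},
for the kernel $K_1$, is $\omega$ composed with the negative twisted antipode.
Written out, the recursion which defines this antipode gives the following.

\begin{definition}[BPHZ character]
The character $\lb$ is defined by
\begin{equation}\label{eq:bphz}
\lb(\tau^m)=-(\lb\otimes\omega)\big(\Delta^-\tau^m-\tau^m\otimes\one\big),
\qquad\tau^m\in T^-.
\end{equation}
\end{definition}

On the right, $\lb$ is evaluated only on trees with fewer nodes than $\tau$, or with
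the same nodes and a smaller decoration. So \eqref{eq:bphz} has exactly one solution.

\section{Evaluation maps and renormalisation}

Fix an arbitrary character $\ell$. Set $\Mloc\tau=\sum_n\tau^n/n!$, where barred
symbols, if any, are left unchanged, and let $\ell\Upsilon$ be the linear map
$\sigma\mapsto\ell(\sigma)\Upsilon[\sigma]$. The objects studied in \cite{BM25} are the
following.

\begin{definition}[Evaluation maps of \cite{BM25}]\label{def:eval}
The evaluation map, and the local evaluation map with base point $x$, are defined
recursively by
\[
\Pi^R_\mu=(\ell\Upsilon\otimes\Pi^{R\times}_\mu)(\Mloc\otimes\id)\Delta_r,
\qquad
\hat\Pi^R_{\mu,x}=(\ell\otimes\hat\Pi^{R\times}_{\mu,x})\Delta_r .
\]
The maps marked with $\times$ are multiplicative, send $\Xi$ to $\xi$, and satisfy
\[
\Pi^{R\times}_\mu\cI_a(\tau)=\partial^aK_\mu*\Pi^R_\mu\tau,\quad
\hat\Pi^{R\times}_{\mu,x}\cI_a(\tau)=\partial^aK_\mu*\hat\Pi^R_{\mu,x}\tau,\quad
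\hat\Pi^{R\times}_{\mu,x}X^k=(\cdot-x)^k .
\]
For $A\subset T_0$, the ansatz is
\begin{equation}\label{eq:ansatz}
F^A_\mu=\sum_{\tau\in A}\frac{\Pi^R_\mu\tau}{S(\tau)} .
\end{equation}
We write $F^\gamma_\mu$ if $A=\{\deg\tau\le\gamma\}$, and $F_\mu$ for the formal
series with $A=T_0$.
\end{definition}

\begin{remark}\label{rem:leaves}
In \cite{BM25} one also sets $\cI_a(\one)=0$. For extracted trees, this amounts to
taking $\ell$ to vanish on trees with a noiseless leaf, which is a special case of our
setting; see also Proposition~\ref{prop:conventions}. In \eqref{eq:ansatz} such trees
have to be kept. For $f=0$ and $g=\phi$, dropping them leaves $F_\mu[\phi]=\phi$, which
does not solve \eqref{eq:pol}.
\end{remark}

\subsection{A multilinear evaluation map}

For $\tau\in T_0$ and $h\in\cE^{N_\tau}$ we define the local operator
\begin{equation}\label{eq:L}
L_\tau h=\one_{\tau=\Xi}\,\xi h_\rho
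+\sum_n\frac{\ell(\tau^n)}{n!}\prod_{v\in N_\tau}\partial^{n_v}h_v .
\end{equation}
The sum is finite, and $L_\one$ is the identity. If $\sigma$ is a subtree of $\tau$ and
$u=(u_e)_{e\in\partial\sigma}$ is a family in $\cE$, we define $h\cdot u\in\cE^{N_\sigma}$
by
\[
(h\cdot u)_v=h_v\prod_{e\in\partial\sigma:\,e_-=v}u_e .
\]
Writing $\rho_\sigma$ for the root of $\sigma$, the Leibniz rule at each node gives
\begin{equation}\label{eq:leibniz}
L_\sigma(h\cdot u)=\one_{\sigma=\Xi}\,\xi h_{\rho_\sigma}\prod_{e\in\partial\sigma}u_e
+\sum_{n,k}\frac{\ell(\sigma^{n+\pi k})}{n!\,k!}
\prod_{v\in\sigma}\partial^{n_v}h_v\prod_{e\in\partial\sigma}\partial^{k_e}u_e .
\end{equation}

\begin{definition}\label{def:W}
Let $C\subset E_\tau$. The connected components obtained by removing $C$ are called
\emph{blocks}. We compose the local operators of the blocks, with a convolution along
each edge of $C$: if $\sigma$ is the block of the root, then
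\[
W^C_{\mu,\tau}h=L_\sigma(h\cdot u),\qquad
u_e=\partial^{a_e}K_\mu*W^C_{\mu,\tau_e}h\quad(e\in\partial\sigma).
\]
We set $W_{\mu,\tau}=\sum_{C\subset E_\tau}W^C_{\mu,\tau}$.
\end{definition}

The operator $W_{\mu,\tau}$ is linear in each $h_v$ and does not involve $f$ or $g$.
To choose $C$ is to choose the root block $\sigma$ and, independently, a set of edges in
each $\tau_e$ with $e\in\partial\sigma$. Therefore
\begin{equation}\label{eq:rec}
W_{\mu,\tau}h=\sum_{\sigma\ni\rho}L_\sigma(h\cdot u),\qquad
u_e=\partial^{a_e}K_\mu*W_{\mu,\tau_e}h .
\end{equation}

\begin{example}
Let $\tau=\Xi\,\cI_0(\Xi)$, and suppose that $\ell(X^k\Xi)=0$ for all $k$. The only edge is
either in $C$ or not, so
\[
W_{\mu,\tau}(h_0,h_1)=\xi h_0\,K_\mu*(\xi h_1)
+\sum_{i,j}\frac{\ell\big(X^i\Xi\,\cI_0(X^j\Xi)\big)}{i!\,j!}\,
\partial^ih_0\,\partial^jh_1 .
\]
The flow approach takes $(h_0,h_1)=(D_0f,f)$. Regularity structures take monomials.
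\end{example}

\subsection{Specialisations}

Let $p_x^m$ be the family of monomials $((\cdot-x)^{m_v})_{v\in N_\tau}$. Note that
\begin{equation}\label{eq:monomial}
\frac1{n_v!}\,\partial^{n_v}(\cdot-x)^{m_v}=\binom{m_v}{n_v}(\cdot-x)^{m_v-n_v}.
\end{equation}

\begin{proposition}\label{prop:special}
For every $\tau\in T_0$ and every decoration $m$,
\[
\Pi^R_\mu\tau=W_{\mu,\tau}\Upsilon^\tau,\qquad
\hat\Pi^R_{\mu,x}\tau^m=W_{\mu,\tau}\,p^m_x .
\]
\end{proposition}

\begin{proof}
We check that both recursions of Definition~\ref{def:eval} are \eqref{eq:rec}, expanded by
\eqref{eq:leibniz}. Apply \eqref{eq:deltar} to $\tau^m$, starting at the root. At each edge
reached, one either continues or stops and picks an index $k_e$. This selects a subtree
$\sigma\ni\rho$, and the terms without $\bar\Xi$ are
\begin{equation}\label{eq:unrolled}
\sum_{\sigma\ni\rho}\sum_{n,k}\binom mn\frac1{k!}\;\sigma^n_k\otimes
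\prod_{v\in\sigma}X^{m_v-n_v}\prod_{e\in\partial\sigma}\cI_{a_e+k_e}(\tau_e^m).
\end{equation}
Here $\sigma^n_k$ is $\sigma^n$ with $\bar\cI_{a_e}(X^{k_e})$ attached at $e_-$ for each
$e\in\partial\sigma$. By the way barred symbols are read,
\[
\ell(\sigma_k^n)=\ell(\sigma^{n+\pi k}),\qquad
\Upsilon[\sigma^n_k]=\prod_{v\in\sigma}\partial^{n_v}\Upsilon^\tau_v .
\]
For $\Pi^R_\mu$ we have $m=0$, and $\Mloc$ supplies the sum over $n$ with weight $1/n!$.
The node functions of $\tau_e$ are those of $\tau$. By induction on the number of nodes,
\eqref{eq:unrolled} thus yields the sum over $n,k$ in \eqref{eq:leibniz} with
$h=\Upsilon^\tau$. For $\hat\Pi^R_{\mu,x}$ it yields the same sum with $h=p_x^m$, by
\eqref{eq:monomial}.

The symbol $\bar\Xi$ can occur only at the root. If $l_\rho=1$, it produces a second copy of
\eqref{eq:unrolled} in which the root noise is moved to the right. There, $\ell$ is evaluated
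on a tree of degree $\deg\sigma^{n+\pi k}-\deg\Xi$. By Lemma~\ref{lem:sub} this is positive
unless $\sigma=\Xi$ and $n=k=0$, in which case the tree is $\one$. This leaves the first term
of \eqref{eq:leibniz}.
\end{proof}

From now on $\Delta_r$ and the barred symbols play no role.

\begin{proposition}\label{prop:forest}
For every $\tau\in T_0$ and every decoration $m$,
\[
W_{\mu,\tau}\,p^m_0=(\ell\otimes\bPi_\mu)\Delta^-\tau^m .
\]
\end{proposition}

\begin{proof}
Write $L_\sigma=L^0_\sigma+L^-_\sigma$, where $L_\sigma^-$ is the part of the sum over $n$ in
\eqref{eq:L} with $\deg\sigma^n<0$. Then $L^0_\sigma$ is multiplication by $\xi^{l_v}$ if
$\sigma$ is a single node $v$, and is zero otherwise. Expand every block of every
$W^C_{\mu,\tau}$ accordingly. The terms are indexed by the family $\cF$ of blocks which carry
$L^-$. This is an arbitrary family of disjoint subtrees, and it determines $C$ since all other
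blocks are single nodes.

By \eqref{eq:leibniz} and \eqref{eq:monomial}, a block $\sigma\in\cF$ turns the functions $u_e$
which it receives into
\[
z\mapsto\sum_{n,k}\binom mn\frac{\ell(\sigma^{n+\pi k})}{k!}
\prod_{v\in\sigma}z^{m_v-n_v}\prod_{e\in\partial\sigma}\partial^{k_e}u_e(z),
\]
the sum being restricted to $\deg\sigma^{n+\pi k}<0$. Each $u_e$ is a convolution with
$\partial^{a_e}K_\mu$, so $\partial^{k_e}$ changes $a_e$ into $a_e+k_e$. Hence the term indexed
by $\cF$ is the image under $\ell\otimes\bPi_\mu$ of the term indexed by $\cF$ in
\eqref{eq:deltaminus}.
\end{proof}

\subsection{The flow of the coefficients}

\begin{proposition}\label{prop:flow}
For every $\tau\in T_0$ we have $W_{0,\tau}=L_\tau$ and
\begin{equation}\label{eq:flow}
\partial_\mu W_{\mu,\tau}h=-\sum_{e\in E_\tau}W_{\mu,\tau\setminus\tau_e}
\Big(h\cdot\big(\partial^{a_e}\dot G_\mu*W_{\mu,\tau_e}h\big)\Big).
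\end{equation}
\end{proposition}

\begin{proof}
Since $K_0=0$, only $C=\emptyset$ contributes at $\mu=0$. Next, $W^C_{\mu,\tau}$ depends on
$\mu$ only through the kernels on the edges of $C$, and it is linear in each of them. For
$e\in C$, the composition which defines it can be written as
\[
W^C_{\mu,\tau}h=W^C_{\mu,\tau\setminus\tau_e}
\Big(h\cdot\big(\partial^{a_e}K_\mu*W^C_{\mu,\tau_e}h\big)\Big).
\]
Differentiating the kernel on $e$ replaces the displayed $K_\mu$ by $-\dot G_\mu$. The sum over
$C\ni e$ is a sum over independent sets of edges of $\tau\setminus\tau_e$ and of $\tau_e$, so it
gives the term $e$ of \eqref{eq:flow}.
\end{proof}

The right-hand side of \eqref{eq:flow} involves only smaller trees. So $W$ is the unique solution
of \eqref{eq:flow} with the local initial data \eqref{eq:L}. In other words, it is the family of
force coefficients which the flow approach constructs by recursion.

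\section{Main results}

\subsection{Coherence}

For $\tau\in T_0$ and $e\in E_\tau$ we set
\[
B_\mu(\tau,e)=W_{\mu,\tau\setminus\tau_e}
\Big(\Upsilon^\tau\cdot\big(\partial^{a_e}\dot G_\mu*\Pi^R_\mu\tau_e\big)\Big),
\]
and $B_\mu(\tau,e)=0$ if $\tau\notin T_0$. Both terms of \eqref{eq:pol} are sums of these
quantities. Indeed, Propositions~\ref{prop:special} and \ref{prop:flow} give
\begin{equation}\label{eq:dmu}
\partial_\mu\Pi^R_\mu\tau=-\sum_{e\in E_\tau}B_\mu(\tau,e).
\end{equation}
On the other hand, the derivative of a node function $\Upsilon^{\tau_1}_v[\phi]$ in a direction
$\psi$ is $\sum_a(D_a\Upsilon_v^{\tau_1})\,\partial^a\psi$, and applying $D_a$ is the effect on
this node function of attaching an edge of index $a$ at $v$. Since $W_{\mu,\tau_1}$ is
multilinear,
\begin{equation}\label{eq:dphi}
D\Pi^R_\mu\tau_1\cdot\dot G_\mu*\Pi^R_\mu\tau_2=\sum_{v\in N_{\tau_1}}\sum_aB_\mu(\tau,e),
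\end{equation}
where $\tau$ is obtained by joining $v$ to the root of $\tau_2$ by an edge $e$ of index $a$.

As in \cite{BM25}, truncations are performed on the trees which index the terms. We write $\cP_A$
for the operation which keeps the terms of \eqref{eq:dphi} with $\tau\in A$. A differentiated edge
loses one degree, so for $A=\{\deg\tau\le\gamma\}$ this operation is denoted by $\cP_{\gamma-1}$.

\begin{theorem}\label{thm:coherence}
Let $A,A'\subset T_0$ be finite sets such that removing any edge from a tree of $A$ leaves two
trees of $A'$. Then
\begin{equation}\label{eq:coherenceA}
\partial_\mu F^A_\mu+\cP_A\big(DF^{A'}_\mu\cdot\dot G_\mu*F^{A'}_\mu\big)=0 .
\end{equation}
In particular, with $\theta=\max(0,q-2-\deg\Xi)$, we have for every $\gamma$
\begin{equation}\label{eq:coherence}
\partial_\mu F^\gamma_\mu
+\cP_{\gamma-1}\big(DF^{\gamma+\theta}_\mu\cdot\dot G_\mu*F^{\gamma+\theta}_\mu\big)=0 .
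\end{equation}
The series $F_\mu$ solves \eqref{eq:pol} order by order in the number of nodes. Its sum solves
\eqref{eq:pol} whenever the series and its termwise derivatives in $\mu$ and $\phi$ converge
normally, in norms for which convolution with $\dot G_\mu$ is bounded.
\end{theorem}

\begin{proof}
By \eqref{eq:label} and \eqref{eq:dmu},
\[
-\partial_\mu F^A_\mu=\sum_j\frac1{j!}\sum_{\tau:\,N_\tau=[j]}\ \sum_{e\in E_\tau}
\one_{\tau\in A}\,B_\mu(\tau,e).
\]
A pair $(\tau,e)$ with $N_\tau=[j]$ is the same as a splitting $[j]=J_1\sqcup J_2$, a tree
$\tau_1$ on $J_1$, a tree $\tau_2$ on $J_2$, a node $v\in J_1$ and an index $a$. There are
$j!/(j_1!j_2!)$ splittings with sizes $j_1,j_2$. Using \eqref{eq:label} for $\tau_1$ and $\tau_2$,
we obtain
\[
-\partial_\mu F^A_\mu=\sum_{\tau_1,\tau_2}\frac1{S(\tau_1)S(\tau_2)}
\sum_{v\in N_{\tau_1}}\sum_a\one_{\tau\in A}\,B_\mu(\tau,e).
\]
Only $\tau_1,\tau_2\in A'$ contribute, so \eqref{eq:dphi} gives \eqref{eq:coherenceA}.

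We have $\deg\tau=\deg\tau_1+\deg\tau_2+2-|a|_\s$, with $|a|_\s\le q$ and
$\deg\tau_i\ge\deg\Xi$. Hence $\deg\tau_i\le\deg\tau+\theta$, which proves
\eqref{eq:coherence}. Finally, let $F_\mu^{(j)}$ be the contribution of the trees with $j$ nodes.
Taking these trees for $A$ gives
$\partial_\mu F^{(j)}_\mu+\sum_{j_1+j_2=j}DF^{(j_1)}_\mu\cdot\dot G_\mu*F^{(j_2)}_\mu=0$. Under
the convergence assumption these identities can be summed over $j$.
\end{proof}

\begin{remark}\label{rem:shift}
In \cite[Theorem 5.3]{BM25}, equation \eqref{eq:coherence} is stated with $F^\gamma_\mu$ in all
three places. This follows from \eqref{eq:coherenceA} whenever $\{\deg\tau\le\gamma\}$ is stable
under taking subtrees, for instance if $\theta=0$. It fails in general. Consider the KPZ equation,
with $d=1$, $g=(\partial_x\phi)^2$, $f=1$ and $\deg\Xi=-\frac32-\kappa$ for a small $\kappa>0$. Take
$\gamma=\frac14$ and $\ell=0$ on $T^-$. With $J=\partial_xK_\mu*$ and $u=J\xi$, the part of
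$F^\gamma_\mu$ which is quadratic in $\xi$ and linear in $\phi$ is
$2\,\partial_x\phi\,J(u^2)+4u\,J(u\,\partial_x\phi)$, and has degree $-2\kappa$. Its derivative in
$\mu$ contains
\[
4\,\partial_x\phi\,J(u\dot u)+4\dot u\,J(u\,\partial_x\phi)+4u\,J(\dot u\,\partial_x\phi).
\]
This is a multiplication operator plus an integral operator applied to $\partial_x\phi$, so it is
non-zero as soon as $J(u\dot u)\ne0$. In \eqref{eq:dphi} these terms come from $\tau_2=\Xi$ and
trees $\tau_1$ of degree $\frac12-\kappa>\gamma$, which are absent from $F_\mu^\gamma$.
\end{remark}

\subsection{The renormalised equation}

\begin{theorem}\label{thm:equation}
For every $\gamma\ge0$ we have $F^\gamma_0=F_0$, and the equation
$(\partial_t-\Delta)\phi=F_0[\phi]$ solved by the flow approach is
\begin{equation}\label{eq:renormalised}
(\partial_t-\Delta)\phi=g(\phi,\nabla\phi)+f(\phi,\nabla\phi)\,\xi
+\sum_{\sigma\in T^-}\frac{\ell(\sigma)}{S(\sigma)}\,\Upsilon[\sigma][\phi].
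\end{equation}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:special} and \ref{prop:flow} and by \eqref{eq:upsilon},
\[
\Pi^R_0\tau=L_\tau\Upsilon^\tau
=\one_{\tau=\Xi}\,f\xi+\sum_n\frac{\ell(\tau^n)}{n!}\,\Upsilon[\tau^n],
\]
which vanishes if $\deg\tau>0$. A labelled tree together with a decoration $n$ is a labelled
decorated tree. Using \eqref{eq:label} for trees and then for decorated trees, we see that each
isomorphism class $\sigma=\tau^n$ enters $F_0$ with weight $1/(n!\,|\Aut\sigma|)=1/S(\sigma)$. The
class $\sigma=\one$ contributes $g$.
\end{proof}

This is the counterterm of \cite{BCCH}. For a centred noise $\lb(\Xi)=-\E\xi(0)=0$, so that $\Xi$
can be left out of the sum, as it is in \cite[Theorem 5.5]{BM25}.

\subsection{BPHZ renormalisation}

We begin with the localisation formula of \cite[Section 5.3]{BM25}. Its right-hand side is the map
$\sigma\mapsto\Upsilon[\sigma][\phi](x)\,(\hat\Pi^R_{\mu,x}\sigma)(y)$ applied to $\Mloc\tau$.

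\begin{theorem}\label{thm:loc}
For every $\tau\in T_0$, every field $\phi$ and every base point $x$,
\begin{equation}\label{eq:loc}
(\Pi^R_\mu\tau)[\phi](y)
=\sum_n\frac1{n!}\,\Upsilon[\tau^n][\phi](x)\,(\hat\Pi^R_{\mu,x}\tau^n)(y)
\end{equation}
in the following sense. Let $r_M(y)$ be the error made by restricting the sum to
$\max_v|n_v|_\s\le M$. There is $c=c(\tau)$ such that, for every $M\ge c$,
\[
|r_M(y)|\lesssim(\mu+\|y-x\|_\s)^{M-c},
\]
uniformly in $\mu\in[0,1]$ and locally uniformly in $y$. Moreover, $r_M(y)\to0$ as $M\to\infty$ if
the Taylor polynomials at $x$ of the node functions converge to them, each derivative converging
pointwise under an exponential bound.
\end{theorem}

Some assumption is needed for convergence: for $\tau=\one$, formula \eqref{eq:loc} says that
$g(\phi,\nabla\phi)$ is the sum of its Taylor series.

\begin{proof}
Let $P_v=\sum_{|k|_\s\le M}\partial^k\Upsilon^\tau_v(x)\,(\cdot-x)^k/k!$. By multilinearity and
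Proposition~\ref{prop:special}, the restricted sum is $W_{\mu,\tau}P$. Ordering the nodes in any
way, we get
\[
r_M=W_{\mu,\tau}\Upsilon^\tau-W_{\mu,\tau}P
=\sum_vW_{\mu,\tau}\big((P_w)_{w<v},\ \Upsilon^\tau_v-P_v,\ (\Upsilon^\tau_w)_{w>v}\big).
\]
Let all derivatives in Definition~\ref{def:W} fall on the functions rather than on the kernels.
Then $W_{\mu,\tau}h$ is a finite sum of iterated integrals, against copies of $K_\mu$, of products
of derivatives of $\xi$ and of the $h_v$. Let $c$ bound their parabolic order. The last claim
follows by dominated convergence. For the estimate, Taylor's formula gives
$|\partial^k(\Upsilon^\tau_v-P_v)(z)|\lesssim\|z-x\|_\s^{M-c}e^{b|z|}$ for $|k|_\s\le c$ and some
$b$. In each integral, $y-z$ is a sum of arguments of kernels, and
$\int\|z'\|_\s^je^{b'|z'|}|K_\mu(z')|\,dz'\lesssim\mu^j$ for all $j,b'\ge0$.
\end{proof}

Taking $y=x$ in \eqref{eq:loc} exhibits the local coefficients of the force,
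$(\hat\Pi^R_{\mu,x}\tau^m)(x)=(W_{\mu,\tau}\,p^m_x)(x)$. They are the moments of the force
coefficient $W_{\mu,\tau}$ about its output point. The renormalisation condition of the flow
approach \cite{Duc21,Duc22,CF24a}, in the tree-indexed form of \cite[Section 5.3]{BM25}, is
\begin{equation}\label{eq:condition}
\E\big[(\hat\Pi^R_{1,x}\tau^m)(x)\big]=0\qquad\text{for all $\tau^m\in T^-$ and all $x$.}
\end{equation}

\begin{theorem}\label{thm:bphz}
Exactly one character satisfies \eqref{eq:condition}, and it is the BPHZ character $\lb$ of
\cite{BHZ}.
\end{theorem}

\begin{proof}
The operator $W_{1,\tau}$ commutes with simultaneous translations of $\xi$ and $h$. As $\xi$ is
stationary, the expectation in \eqref{eq:condition} does not depend on $x$. At $x=0$,
Propositions~\ref{prop:special} and \ref{prop:forest} show that it equals
\[
(\ell\otimes\omega)\Delta^-\tau^m
=\ell(\tau^m)+(\ell\otimes\omega)\big(\Delta^-\tau^m-\tau^m\otimes\one\big).
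\]
So \eqref{eq:condition} is the recursion \eqref{eq:bphz}, whose only solution is $\lb$.
\end{proof}

This proof uses nothing about $K_1$ beyond its integrability against exponential weights. It
therefore applies as well to a flow that ends at a compactly supported kernel annihilating
polynomials, as in \cite{BHZ}.

We close with a complement, which is not used above. Depending on the reference, characters are
required from the outset to vanish on certain trees, and \eqref{eq:condition} is imposed only on
the others. The restricted recursion still has a unique solution, and by the next statement this
solution is again $\lb$.

\begin{proposition}\label{prop:conventions}
We have $\lb(\tau^m)=0$ if $m_\rho\ne0$, if $\tau^m=\cI_a(\sigma)$ for some $\sigma$, or if $\tau$
has a noiseless leaf other than the root.
\end{proposition}

\begin{proof}
Take $\ell=\lb$ and $\tau^m\in T^-$. In each case we argue by induction on the number of nodes and
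show that $\E(W_{1,\tau}p_0^m)(0)$, which is zero, equals $\ell(\tau^m)$.

If $m_\rho\ne0$, evaluate \eqref{eq:rec} and \eqref{eq:leibniz} at $0$. The noise term vanishes and
only $n=m$ survives on $\sigma$. The terms with $\sigma\ne\tau$ vanish by induction, which leaves
$\ell(\tau^m)$.

If $\tau^m$ is planted with trunk $e$, the same computation leaves $\ell(\tau^m)+u_e(0)$. For every
$y$, the function $W_{1,\tau_e}p^m_0$ is a linear combination of the $W_{1,\tau_e}p^j_y$ with
$j\le m$, and $\tau_e^j\in T^-$. So it has mean zero at $y$ by \eqref{eq:condition}, and
$\E u_e=0$.

If $\tau_e=\one$, then $L_\sigma=0$ by induction for every proper subtree $\sigma$ containing $e$.
Hence $W_{1,\tau}p_0^m=L_\tau p_0^m+W_{1,\tau\setminus\tau_e}(p_0^m\cdot u_e)$, where $u_e$ is a
deterministic polynomial of parabolic degree at most $|m_{e_+}|_\s$. At $0$, the first term equals
$\ell(\tau^m)$. The second involves only trees of degree less than $\deg\tau^m$, so it has mean
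zero.
\end{proof}

\end{document}
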